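# Formal solution of the master equation via a spectral projector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huebschmann and Stasheff showed that a contraction of a differential graded Lie algebra $\mathfrak g$ onto its homology determines an sh-Lie structure on $\mathrm H(\mathfrak g)$, a solution of the master equation, and a contraction of the Chevalley–Eilenberg coalgebra of $\mathfrak g$. We obtain all three from one observation. The commutator of the Chevalley–Eilenberg differential with the coderivation induced by the homotopy is a coderivation with non-negative integral eigenvalues, so the projector onto its generalized kernel is a morphism of coalgebras. The proof uses no trees, tensor trick, perturbation lemma, or order-by-order construction. It works over any commutative ring containing the rationals, for any sh-Lie algebra and any contraction.

*Keywords:* master equation, twisting cochain, sh-Lie algebra, contraction, homotopy transfer, primary decomposition.

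## Introduction

Let $\mathfrak g$ be a differential graded (dg) Lie algebra. A formal solution of the master equation
$$D\tau=\tfrac12[\tau,\tau]$$
with parameters in the homology $\mathrm H(\mathfrak g)$ consists of a coalgebra differential $\mathcal D$ on the symmetric coalgebra $\mathcal S^{\rm c}[s\mathrm H(\mathfrak g)]$ and a twisting cochain $\tau\colon \mathcal S^{\rm c}_{\mathcal D}[s\mathrm H(\mathfrak g)]\to\mathfrak g$. The main result of Huebschmann and Stasheff, Theorem 2.7 of [13], says that a contraction of $\mathfrak g$ onto $\mathrm H(\mathfrak g)$ determines such a pair. It also says that the adjoint of $\tau$ is the injection of a filtered contraction of the Chevalley–Eilenberg coalgebra $\mathcal C[\mathfrak g]$ onto $\mathcal S^{\rm c}_{\mathcal D}[s\mathrm H(\mathfrak g)]$.

Theorem 3.1 below contains this result, together with the recursive formulas for $\mathcal D$ and $\tau$, and we prove it by linear algebra. Let $Q$ be the full differential of $\mathcal C[\mathfrak g]$, extend the given homotopy to a coderivation $k$, and form the "Laplacian"
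$$L=Qk+kQ.$$
This coderivation is triangular for the filtration by word length, with diagonal entries $0,1,2,\dots$. Eigenvalues add under the diagonal map, and a sum of two non-negative integers vanishes only when both do. Hence the projector $e$ onto the generalized kernel of $L$ is a morphism of dg coalgebras. As in Hodge theory, $e$ is chain homotopic to the identity. Its image is a copy of $\mathcal S^{\rm c}[s\mathrm H(\mathfrak g)]$, and $\mathcal D$ is the restriction of $Q$ to that image. Thus $\mathcal D\mathcal D=0$ and the master equation are inherited from $\mathcal C[\mathfrak g]$. The recursion, where earlier proofs begin, comes out at the end.

The proof in [13] is a sketch. Huebschmann gave the details in [10] and treated sh-Lie algebras in [11]. The argument of [10] establishes eight identities order by order, applies the ordinary perturbation lemma to a symmetrized homotopy, and corrects the result by a comparison isomorphism. The underlying difficulty is that the homotopy which serves for tensor coalgebras [9, 12] loses its compatibility with the diagonal when it is symmetrized.

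The shortest construction of $\mathcal D$ and $\tau$ known to us is Getzler's version [8] of Fukaya's fixed point argument [7]. It solves the recursion and then shows, from two identities obtained by calculation, that two error terms vanish. It does not provide the contraction. Manetti [19] obtains $\mathcal D$ and $\tau$ from a relative perturbation lemma. The whole contraction, with both injection and projection morphisms of coalgebras, follows from Berglund's theory of pseudo-derivations [3] or from Bandiera's treatment of semifull contractions [1]. Both isolate identities between the symmetrized homotopy and the diagonal and show that these survive the perturbation lemma. For inductive constructions see [6, 17, 20], and for minimal models over a field see [16]. The statement of Theorem 3.1 is therefore known. What is gained here is that no identity between the chain homotopy and the diagonal is needed, and there is no error term to control.

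The ingredients have a history as well. Harmonic projectors and Green operators come from Hodge theory, and the gauge condition $h\tau=0$ from Kuranishi [18]. That the generalized eigenspaces of a derivation grade an algebra is classical, cf. [14]. Barnes and Lambe [2] and Chuang and Lazarev [5] phrase perturbation theory in terms of idempotents, and [5] shows by computation that the perturbed idempotent is multiplicative in the associative case. The coderivation $k$ occurs in [4, 6, 15], and dividing it by its commutator with the *unperturbed* differential is a standard way to produce a homotopy on a symmetric coalgebra. The step we have not seen elsewhere is to take the commutator with the *perturbed* differential and to read off the theorem from its spectrum.

## 1. Twisting cochains and contractions

The ground ring $R$ is commutative and contains $\mathbb Q$. Modules are $\mathbb Z$-graded, with no boundedness, finiteness or flatness assumption. Differentials have degree $-1$, the suspension is written $s$, and the Koszul sign rule is in force.

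For a chain complex $\mathfrak g$, the symmetric coalgebra is
$$\mathcal S^{\rm c}[s\mathfrak g]=\bigoplus_{n\ge0}\mathcal S^{\rm c}_n,\qquad \mathcal S^{\rm c}_n=\big((s\mathfrak g)^{\otimes n}\big)^{\Sigma_n},$$
with diagonal $\Delta$, counit $\varepsilon$ and coaugmentation $\eta$. It is filtered by $F_n=\mathcal S^{\rm c}_0\oplus\dots\oplus\mathcal S^{\rm c}_n$, with $F_{-1}=0$. A map *lowers filtration* if it sends each $F_n$ into $F_{n-1}$. An endomorphism which lowers filtration is locally nilpotent. For filtration preserving maps we write $f\equiv g$ when $f-g$ lowers filtration. This relation respects sums and composites.

A *coderivation* is a homogeneous operator $A$ with $\Delta A=(A\otimes1+1\otimes A)\Delta$. It satisfies $\varepsilon A=0$, and the graded commutator of two coderivations is a coderivation. A homogeneous endomorphism $f$ of $\mathfrak g$ acts on $s\mathfrak g$ by $sx\mapsto(-1)^{|f|}sf(x)$ and induces the coderivation
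$$\widehat f=\sum 1\otimes\dots\otimes f\otimes\dots\otimes1 .$$
The assignment $f\mapsto\widehat f$ preserves graded commutators. We write $d$ for $\widehat d$.

**Definition 1.1.** An *sh-Lie structure* on $\mathfrak g$ is a coderivation $\partial$ of $\mathcal S^{\rm c}[s\mathfrak g]$ of degree $-1$ which lowers filtration and satisfies $(d+\partial)^2=0$. The coaugmented dg coalgebra with differential $d+\partial$ is denoted by $\mathcal S^{\rm c}_\partial[s\mathfrak g]$.

**Definition 1.2.** Let $\mathfrak g$ be a dg Lie algebra and $(C,d_C)$ a coaugmented cocommutative dg coalgebra. For $a,b\colon C\to\mathfrak g$ put $[a,b]=[\cdot,\cdot]\,(a\otimes b)\,\Delta$. A *Lie algebra twisting cochain* is a map $t\colon C\to\mathfrak g$ of degree $-1$ with $t\eta=0$ which satisfies the *master equation*
$$dt+t\,d_C=\tfrac12[t,t].\tag{1.2.1}$$

For any chain complex $\mathfrak g$, let $\tau_{\mathfrak g}\colon\mathcal S^{\rm c}[s\mathfrak g]\to\mathfrak g$ be the projection to $s\mathfrak g$ followed by desuspension. Then $d\tau_{\mathfrak g}+\tau_{\mathfrak g}d=0$.

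A dg Lie algebra is regarded as an sh-Lie algebra through the coderivation $\partial$ with $\tau_{\mathfrak g}\partial=\frac12[\tau_{\mathfrak g},\tau_{\mathfrak g}]$. This defines the Chevalley–Eilenberg coalgebra $\mathcal C[\mathfrak g]=\mathcal S^{\rm c}_\partial[s\mathfrak g]$, on which $\tau_{\mathfrak g}$ is a twisting cochain, cf. [21, Appendix B]. If $f\colon C\to\mathcal C[\mathfrak g]$ is a morphism of coaugmented dg coalgebras, composing the master equation for $\tau_{\mathfrak g}$ with $f$ shows that $\tau_{\mathfrak g}f$ is a twisting cochain. The morphism $f$ is its *adjoint*.

**Definition 1.3.** A *contraction* $(\nabla,\pi,h)$ of a chain complex $\mathfrak g$ onto a chain complex $M$ consists of chain maps $\nabla\colon M\to\mathfrak g$ and $\pi\colon\mathfrak g\to M$ and an operator $h$ of degree $1$ on $\mathfrak g$ such that
$$\pi\nabla=1,\qquad dh+hd=1-\nabla\pi,\tag{1.3.1}$$
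$$\pi h=0,\qquad h\nabla=0,\qquad hh=0.\tag{1.3.2}$$
A contraction of filtered complexes is *filtered* if its three maps preserve the filtrations.

*Remark.* The sign in (1.3.1) is that of [10], and it is the one which matches the recursion (2.7.2) of [13]. To pass to the convention (2.1.3) of [13], replace each homotopy by its negative.

## 2. Spectral projectors

The only tool we need is the primary decomposition of an endomorphism.

**Definition 2.1.** A degree zero endomorphism $A$ of a graded module $X$ is *admissible* if each element of $X$ is annihilated by a product of operators $A-j$ with $j\in\{0,1,2,\dots\}$, repetitions being allowed.

Put $X_j=\bigcup_m\ker(A-j)^m$. Powers of distinct polynomials $t-j$ are coprime in $\mathbb Q[t]$, so Bézout's identity gives $X=\bigoplus_{j\ge0}X_j$ when $A$ is admissible. For $j>0$, the restriction of $A$ to $X_j$ is the unit $j$ plus a locally nilpotent operator, hence invertible.

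Let $e_A$ be the projector onto $X_0$ along the other summands. Let $G_A$ be zero on $X_0$ and inverse to $A$ on the other summands. Then
$$AG_A=1-e_A,\qquad e_AG_A=G_Ae_A=0.\tag{2.1.1}$$

**Lemma 2.2.** *Let $A$ and $B$ be admissible endomorphisms of $X$ and $Y$.*

(a) *If a homogeneous map $f\colon X\to Y$ satisfies $fA=Bf$, then $fe_A=e_Bf$ and $fG_A=G_Bf$.*

(b) *The endomorphism $A\otimes1+1\otimes B$ of $X\otimes Y$ is admissible, with projector $e_A\otimes e_B$.*

*Proof.* In (a), the map $f$ sends $X_j$ into $Y_j$ for every $j$, and both identities follow. In (b), we have $X\otimes Y=\bigoplus X_a\otimes Y_b$. By the binomial formula, the operator
$$A\otimes1+1\otimes B-(a+b)=(A-a)\otimes1+1\otimes(B-b)$$
is locally nilpotent on $X_a\otimes Y_b$. Since $a,b\ge0$, the eigenvalue $a+b$ is zero only on $X_0\otimes Y_0$. ∎

## 3. The formal solution

**Theorem 3.1.** *Let $\partial$ be an sh-Lie structure on a chain complex $\mathfrak g$, and let $(\nabla,\pi,h)$ be a contraction of $\mathfrak g$ onto $M$. These data determine*

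(i) *an sh-Lie structure $\mathcal D$ on $M$;*

(ii) *a filtered contraction $(I,P,K)$ of $\mathcal S^{\rm c}_\partial[s\mathfrak g]$ onto $\mathcal S^{\rm c}_{\mathcal D}[sM]$ in which $I\equiv\mathcal S^{\rm c}\nabla$ and $P\equiv\mathcal S^{\rm c}\pi$ are morphisms of coaugmented dg coalgebras;*

(iii) *when $\mathfrak g$ is a dg Lie algebra, a Lie algebra twisting cochain $\tau\colon\mathcal S^{\rm c}_{\mathcal D}[sM]\to\mathfrak g$ whose adjoint is $I$ and hence induces an isomorphism on homology. It satisfies*
$$\tau=\nabla\tau_M+\tfrac12h[\tau,\tau],\qquad \tau_M\mathcal D=\tfrac12\pi[\tau,\tau].\tag{3.1.1}$$

Theorem 2.7 of [13] is the case of a dg Lie algebra and $M=\mathrm H(\mathfrak g)$, without the assertion that $P$ is a morphism of coalgebras. Write $\tau^b$ for the component of $\tau$ on $\mathcal S^{\rm c}_b$. Then (3.1.1) says that $\tau^1=\nabla\tau_M$ and, for $b\ge2$,
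$$\tau^b=\tfrac12\,h\sum_{0<a<b}[\tau^a,\tau^{b-a}],\qquad
\tau_M\mathcal D|_{\mathcal S^{\rm c}_b}=\tfrac12\,\pi\sum_{0<a<b}[\tau^a,\tau^{b-a}].$$
So $\tau$ and $\mathcal D$ are exactly the maps defined by (2.7.2) and (2.7.3) of [13].

*Proof.* Write
$$C=\mathcal S^{\rm c}[s\mathfrak g],\qquad Q=d+\partial,\qquad \iota=\mathcal S^{\rm c}\nabla,\qquad p=\mathcal S^{\rm c}\pi,\qquad k=\widehat h .$$
The maps $\iota$ and $p$ are morphisms of coaugmented coalgebras which commute with $d$, and $p\iota=1$. From (1.3.2) and $2kk=[k,k]=\widehat{[h,h]}$ we get
$$pk=0,\qquad k\iota=0,\qquad kk=0.\tag{3.1.2}$$
Put
$$L=Qk+kQ .$$
This is a coderivation of degree zero with $L\eta=0$ and $\varepsilon L=0$. It commutes with $Q$ and with $k$, because $QQ=0$ and $kk=0$.

*Step 1: $L$ is admissible.* We have $L\equiv N$, where $N=dk+kd$ is the coderivation induced by $1-\nabla\pi$. Decompose $(s\mathfrak g)^{\otimes n}$ according to $\mathfrak g=\nabla M\oplus\ker\pi$. On a summand with exactly $j$ factors $s\ker\pi$, the operator $N$ is multiplication by $j$. Hence $N(N-1)\cdots(N-n)$ vanishes on $\mathcal S^{\rm c}_n$, and $e_N=\iota p$. It follows that $L(L-1)\cdots(L-n)$ maps $F_n$ into $F_{n-1}$ for every $n$, so $L$ is admissible.

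Write $e=e_L$ and $G=G_L$. Apply Lemma 2.2(a) to the inclusion $F_n\to C$, which commutes with $L$, and to the projection $F_n\to\mathcal S^{\rm c}_n$, which intertwines $L$ and $N$. This shows that $e$ and $G$ preserve the filtration and that
$$e\equiv\iota p.\tag{3.1.3}$$

*Step 2: $e$ is a morphism of coaugmented dg coalgebras.* By Lemma 2.2(a), both $e$ and $G$ commute with $Q$ and with $k$. The same lemma, with the zero operator on $R$, gives $e\eta=\eta$ and $\varepsilon e=\varepsilon$. Since $\Delta L=(L\otimes1+1\otimes L)\Delta$, parts (a) and (b) together give
$$\Delta e=(e\otimes e)\Delta .$$

*Step 3: the contraction.* Define
$$I=e\iota,\qquad P=pe,\qquad K=kG=Gk .$$
These maps preserve the filtrations. The first two are morphisms of coaugmented coalgebras by Step 2, and $I\equiv\iota$, $P\equiv p$ by (3.1.3). From (2.1.1) and $kk=0$ we obtain
$$QK+KQ=LG=1-e,\qquad PK=0,\qquad KI=0,\qquad KK=0.\tag{3.1.4}$$
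By (3.1.2), $pK=0$ and $K\iota=0$. Hence $p(1-e)\iota=p(QK+KQ)\iota=0$, that is,
$$PI=pI=P\iota=pe\iota=1.\tag{3.1.5}$$
Thus $IP$ is an idempotent. It is unchanged by multiplication by $e$ on either side, so $e-IP$ is an idempotent too. The latter lowers filtration, since $IP\equiv\iota p\equiv e$. A locally nilpotent idempotent is zero, and therefore
$$IP=e.\tag{3.1.6}$$

*Step 4: the differential.* Put $Q'=PQI$. Since $IP=e$ commutes with $Q$,
$$IQ'=QI,\qquad Q'P=PQ,\qquad Q'Q'=PQQI=0 .$$
Since $I$ and $P$ are morphisms of coalgebras and $PI=1$,
$$\Delta Q'=(P\otimes P)(Q\otimes1+1\otimes Q)(I\otimes I)\Delta=(Q'\otimes1+1\otimes Q')\Delta .$$
Finally $Q'\equiv pd\iota=d$. Hence $\mathcal D=Q'-d$ is an sh-Lie structure on $M$. Together with (3.1.4)–(3.1.6), this proves (i) and (ii).

*Step 5: the master equation.* Let $\mathfrak g$ be a dg Lie algebra. By (ii), $\tau=\tau_{\mathfrak g}I$ is a twisting cochain with adjoint $I$, so
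$$d\tau+\tau(d+\mathcal D)=\tfrac12[\tau,\tau].\tag{3.1.7}$$
From $kI=ek\iota=0$ and $pI=1$ we get
$$h\tau=-\tau_{\mathfrak g}kI=0,\qquad \pi\tau=\tau_M\,pI=\tau_M .$$
Applying $h$ to (3.1.7) turns its left side into $hd\tau=(1-\nabla\pi-dh)\tau=\tau-\nabla\tau_M$. Applying $\pi$ turns it into $d\tau_M+\tau_Md+\tau_M\mathcal D=\tau_M\mathcal D$. This proves (3.1.1). ∎

*Remark.* The operator $L$ need not be diagonalizable, which is why generalized eigenspaces are used. Let $\mathfrak g$ have a basis $x,v,u$ in degrees $-1,0,1$, with $du=v$ and with $[x,u]=[u,x]=v$ the only non-zero brackets. Contract $\mathfrak g$ onto $Rx$ by $hv=u$. Then $L(su)=su$, while $c=sx\otimes su+su\otimes sx$ satisfies $Lc=c-su$.

## 4. Refinements

We keep the notation of the proof above. The two refinements (2.8.3) and (2.8.5) of [13] are further instances of Lemma 2.2(a).

**Addendum 4.1.** *Let $\widetilde{\mathcal D}$ be an sh-Lie structure on $M$. If $p\partial=\widetilde{\mathcal D}p$, then $P=p$ and $\mathcal D=\widetilde{\mathcal D}$. If $\partial\iota=\iota\widetilde{\mathcal D}$, then $I=\iota$ and $\mathcal D=\widetilde{\mathcal D}$.*

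*Proof.* In the first case $pQ=(d+\widetilde{\mathcal D})p$, so $pL=0$ by (3.1.2). Lemma 2.2(a) gives $pe=p$, and then $Q'=pQI=(d+\widetilde{\mathcal D})pI=d+\widetilde{\mathcal D}$. In the second case $L\iota=0$, so $e\iota=\iota$, and then $Q'=PQ\iota=P\iota(d+\widetilde{\mathcal D})=d+\widetilde{\mathcal D}$. ∎

The contraction can also be expanded in series. Put $k_0=kG_N=G_Nk$. This operator equals $k/j$ on tensors with $j\ge1$ factors in $s\ker\pi$ and the remaining factors in $s\nabla M$, and it vanishes when $j=0$. The usual homotopy $\sum1^{\otimes a}\otimes h\otimes(\nabla\pi)^{\otimes b}$ of the tensor coalgebra acts only on the last of these $j$ factors. Averaging over the symmetric group therefore gives $k/j$, so $k_0$ is the symmetrized homotopy of [13, (2.5)].

**Addendum 4.2.** *The maps of Theorem 3.1 are given by the locally finite series*
$$I=\sum_{n\ge0}(-k_0\partial)^n\iota,\qquad P=\sum_{n\ge0}p(-\partial k_0)^n,\qquad K=\sum_{n\ge0}(-k_0\partial)^nk_0,\qquad \mathcal D=p\partial I .$$

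*Proof.* The case $\partial=0$ of (3.1.4) reads $dk_0+k_0d=1-\iota p$. Hence
$$1+k_0\partial=\iota p+dk_0+k_0Q,\qquad 1+\partial k_0=\iota p+Qk_0+k_0d .$$
The composites $kI$, $Pk$ and $kK$ vanish, and hence so do $k_0I$, $Pk_0$ and $k_0K$. Using also (3.1.5) and $pK=0$, we find
$$\begin{aligned}
(1+k_0\partial)I&=\iota+k_0IQ'=\iota,\\
P(1+\partial k_0)&=p+Q'Pk_0=p,\\
(1+k_0\partial)K&=k_0QK=k_0(1-IP-KQ)=k_0 .
\end{aligned}$$
The operators $k_0\partial$ and $\partial k_0$ lower filtration, so the three series follow. Finally $Q'=pIQ'=pQI=d+p\partial I$. ∎

These are the series of the ordinary perturbation lemma. We thus also recover, for symmetric coalgebras, the result of Berglund [3] (see also [1, 4]) that this lemma, applied to the symmetrized homotopy, yields a coderivation and two morphisms of coalgebras.
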